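\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cd}{\textbf{cd}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\aaa}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\sd}{\mathrm{sd}}

\begin{document}

\title[Odd cells and the \cd-index of S*-shellable CW-spheres]
{Odd-dimensional cells and the \cd-index of\\ S*-shellable CW-spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give an elementary proof of a theorem of Murai and Nevo: setting $\cc=1$ in the \cd-index of an $(n-1)$-dimensional S*-shellable sphere gives the $f$-polynomial of an $\lfloor \frac n2\rfloor$-colored simplicial complex. The complex is found among the chains of odd-dimensional cells, as a monomial basis modulo two linear forms of each color. The proof needs neither the subdivision inequality of Ehrenborg and Karu nor the Frankl--F\"uredi--Kalai theorem.
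\end{abstract}

\maketitle

\section{Introduction}

Let $P$ be a regular CW-sphere of dimension $n-1$, and put $m=\lfloor \frac n2\rfloor$. The numbers of chains of cells of $P$ with prescribed dimensions are recorded by its \cd-index $\Phi_P(\cc,\dd)$. We study the integers $\delta_i$ given by
$$\Phi_P(1,\dd)=\delta_0+\delta_1\dd+\cdots+\delta_m\dd^m.$$
A simplicial complex $\Delta$ is \emph{$m$-colored} if its vertices are given colors from $[m]=\{1,\dots,m\}$ so that no face repeats a color. Write $f_{i-1}(\Delta)$ for the number of its faces with $i$ vertices. Our aim is a simple proof of the main theorem of \cite{MN}.

\begin{theorem}[Murai--Nevo]\label{main}
If $P$ is S*-shellable, then some $m$-colored simplicial complex $\Delta$ satisfies $f_{i-1}(\Delta)=\delta_i$ for $0\le i\le m$.
\end{theorem}

S*-shellability, recalled in Section \ref{sec:2}, holds for the boundary of every polytope. The theorem thus gives a case of the Nevo--Petersen conjecture on $\gamma$-vectors \cite{NP}.

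The proof in \cite{MN} sorts the \cd-monomials by the position of their last $\dd$ and runs a simultaneous induction on four statements, using Stanley's recursion for the \cd-index \cite{St2}. It depends on two substantial theorems. The sheaf-theoretic inequality of Ehrenborg and Karu \cite{EK} compares the face numbers of the complexes produced by the induction. The Frankl--F\"uredi--Kalai theorem \cite{FFK} then turns these comparisons into inclusions, as in \cite{NPT}. We know of no other proof. Later work gives product inequalities for the coefficients \cite{MY,Ka2}, a stronger theorem for simplicial spheres \cite{Ka2}, and combinatorial interpretations of the coefficients \cite{CGS,GW}.

Our proof uses the \cd-index only once, to see that the $\delta_i$ are determined by the chains of \emph{odd-dimensional} cells. These chains already form an $m$-colored complex. An induction along the shelling shows that its squarefree face ring is free, in a suitable sense, with respect to two linear forms of each color. The quotient by these forms then has Hilbert function $(\delta_0,\dots,\delta_m)$, and a monomial basis of the quotient is the required complex. Only linear algebra and basic topology of spheres are needed.

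Several ingredients have earlier sources. Stanley \cite{St1} obtained colored complexes from monomial bases modulo one linear form of each color, and we traverse the shelling as he does in \cite{St2}. Karu \cite{Ka1} conjectured that a further general form of each color explains the nonnegativity of the \cd-index. Lemma \ref{count} is an instance of the relation between the \cd-index and the sparse flag $k$-vector \cite{BER,BE}. For two colors, our freeness is essentially the $(2,2)$-rigidity of Kalai, Nevo and Novik \cite{KNN}, and Lemma \ref{operations}(3) is an analogue of their contraction lemma, which goes back to Whiteley's vertex splitting \cite{Wh}.

Section \ref{sec:2} counts chains of odd-dimensional cells and describes one step of a shelling. Section \ref{sec:3} proves Theorem \ref{main}. Section \ref{sec:4} records the consequence for $\gamma$-vectors and a refinement by colors.

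\section{\cd-index and S*-shellings}\label{sec:2}

Cells are open and nonempty, and we say that a cell \emph{lies in} a cell $\sigma$ if it is contained in the closure $\bar\sigma$. The $(-1)$-sphere has no cells, and its \cd-index is $1$.

For $S\subset[n]$, let $f_S$ count the chains of cells of $P$ whose set of dimensions is $\{k-1:k\in S\}$, and define the numbers $h_T$ by $f_S=\sum_{T\subset S}h_T$. Let $u_T$ be the word of length $n$ in non-commuting letters $\aaa,\bb$ which has $\bb$ exactly at the positions in $T$. The \emph{\cd-index} \cite{BK} is the polynomial determined by
\begin{equation}\label{cd}
\sum_{T\subset[n]}h_Tu_T=\Phi_P(\aaa+\bb,\ \aaa\bb+\bb\aaa).
\end{equation}

For a regular CW-complex $X$, let $\OO(X)$ be the simplicial complex of all chains of odd-dimensional cells of $X$, including the empty chain. A cell of dimension $2j-1$ gets color $j$, so $\OO(P)$ is $m$-colored. A nonempty chain belongs to a subcomplex exactly when its largest cell does. Hence $\OO$ preserves unions and intersections of subcomplexes.

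\begin{lemma}\label{count}
One has
$$\sum_{F\in\OO(P)}t^{|F|}=\sum_{i=0}^m\delta_i\,t^i(1+2t)^{m-i}.$$
\end{lemma}

\begin{proof}
Put $t_k=t$ for even $k$ and $t_k=0$ for odd $k$. In \eqref{cd}, replace an $\aaa$ in position $k$ by $1+t_k$ and a $\bb$ in position $k$ by $t_k$. The left side becomes $\sum_Sf_S\prod_{k\in S}t_k=\sum_{F\in\OO(P)}t^{|F|}$. On the right, each $\dd$ occupies one even and one odd position and becomes $t$. Each $\cc$ becomes $1+2t$ in an even position and $1$ in an odd one. There are $m$ even positions, so a monomial with $i$ letters $\dd$ becomes $t^i(1+2t)^{m-i}$.
\end{proof}

For a regular CW-ball $X$, let $X'$ be the sphere formed by attaching one new facet along $\partial X$. The following definition from \cite{MN} is a variant of Stanley's S-shellability \cite{St2}.

\begin{definition}\label{shelling}
The $(-1)$-sphere is \emph{S*-shellable}. For $n\ge1$, the sphere $P$ is \emph{S*-shellable} if its facets have an order $\sigma_1,\dots,\sigma_r$, called an \emph{S*-shelling}, with the following properties.
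\begin{itemize}
\item[(a)] The sphere $\partial\bar\sigma_1$ is S*-shellable.
\item[(b)] For $1\le i<r$, the complex $\Omega_i=\bar\sigma_1\cup\dots\cup\bar\sigma_i$ is an $(n-1)$-ball.
\item[(c)] For $1<i<r$, the closure $\Gamma_i$ of $\partial\bar\sigma_i\setminus\Omega_{i-1}$ is an $(n-2)$-ball, and $\Gamma_i'$ has an S*-shelling that begins with its new facet.
\end{itemize}
\end{definition}

Note that $\Omega'_{r-1}=P$, and that $\partial\Gamma_i$ is S*-shellable by (a) applied to $\Gamma_i'$. The next lemma says that $\bar\sigma_i$ is glued on in the expected way. It is implicit in \cite{St2,MN}, and we prove it for completeness.

\begin{lemma}\label{step}
For $1<i<r$,
\begin{itemize}
\item[(1)] $(\partial\bar\sigma_i\cup\partial\Omega_i)\cap\Omega_{i-1}=\partial\Omega_{i-1}$;
\item[(2)] $\partial\bar\sigma_i\cap\partial\Omega_i=\Gamma_i$;
\item[(3)] $\Gamma_i\cap\Omega_{i-1}=\partial\Gamma_i$.
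\end{itemize}
\end{lemma}

\begin{proof}
If a subcomplex of a regular CW-sphere is a ball of full dimension, then by invariance of domain its boundary consists of the cells that lie both in a facet of the ball and in a facet outside it. This gives (1).

Each ridge, or $(n-2)$-cell, of $P$ lies in two facets. It belongs to the sphere $\partial\Omega_{i-1}$, $\partial\bar\sigma_i$ or $\partial\Omega_i$ when exactly one of these facets has index $<i$, $=i$ or $>i$, respectively. So it belongs to none or to exactly two of the three spheres. We claim that a cell $x$ common to two of them lies in a ridge common to those two. If not, both are contained in the third sphere near $x$. By invariance of domain all three then agree near $x$, and so share a ridge, a contradiction.

The ridges common to $\partial\bar\sigma_i$ and $\partial\Omega_i$ are those in $\Gamma_i$, so the claim gives (2). Applied to $\partial\bar\sigma_i$ and $\partial\Omega_{i-1}$, it shows that a cell of $\Gamma_i$ belongs to $\Omega_{i-1}$ exactly when it lies in a facet of $\partial\bar\sigma_i$ outside $\Gamma_i$. This is (3).
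\end{proof}

\section{Proof of the main theorem}\label{sec:3}

Fix a finite set $V$ of vertices with colors in $[m]$. A \emph{relative complex} is a family $\F=K\setminus K_0$, where $K$ is an $m$-colored complex with vertices in $V$ and $K_0$ is a subcomplex or the empty family. Let $R(\F)$ be the real vector space with basis $\{x_F:F\in\F\}$, and read $x_F$ as $0$ when $F\notin\F$. It is a module over $\RR[x_v:v\in V]$, where $x_vx_F=x_{F\cup\{v\}}$ for $v\notin F$ and $x_vx_F=0$ for $v\in F$. An element has \emph{type} $S\subset[m]$ if it is a linear combination of the $x_F$ for which $F$ has color set $S$.

Given $\lambda\in\RR^V$, define two linear forms for each color $j$:
$$\theta_j=\sum_{v\text{ of color }j}x_v,\qquad
\ell_j=\sum_{v\text{ of color }j}\lambda_vx_v.$$

\begin{definition}\label{free}
Elements $g_1,\dots,g_s\in R(\F)$ of types $S_1,\dots,S_s$ form a \emph{frame} if the products
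\begin{equation}\label{basis}
\Big(\prod_{j\in[m]\setminus S_k}\eta_j\Big)g_k,
\qquad 1\le k\le s,\quad \eta_j\in\{1,\theta_j,\ell_j\},
\end{equation}
one for each choice of $k$ and of the $\eta_j$, form a basis of $R(\F)$. We call $\F$ \emph{$m$-free} if it has a frame for some $\lambda$. The empty family is $m$-free, with $s=0$.
\end{definition}

With the $g_k$ fixed, the basis condition says that a determinant, which is a polynomial in $\lambda$, is nonzero. So a frame for one $\lambda$ is a frame for generic $\lambda$, and finitely many free families have frames for a common $\lambda$. The value $\lambda_v$ is irrelevant if $v$ occurs in no member of $\F$.

If $\G$ uses only colors in $[m-1]$ and $u$ has color $m$, write $\G u=\{F\cup\{u\}:F\in\G\}$.

\begin{lemma}\label{operations}
Let $\F$ be a relative complex. In \textup{(1)} and \textup{(3)}, let $u\ne v$ be vertices of color $m$.
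\begin{itemize}
\item[(1)] If $\G$ is $(m-1)$-free, then $\G u$ and $\G\cup\G u\cup\G v$ are $m$-free.
\item[(2)] Let $\I\subset\F$ be closed under taking supersets in $\F$. If $\I$ and $\F\setminus\I$ are $m$-free, then so is $\F$.
\item[(3)] Let $\F=\HH\cup Au\cup Bv$, where $A$ and $B$ are simplicial complexes with colors in $[m-1]$, and neither $u$ nor $v$ occurs in $\HH$. If $\HH\cup(A\cup B)u$ is $m$-free and $A\cap B$ is $(m-1)$-free, then $\F$ is $m$-free.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Let $(g_k)$ be a frame of $\G$. Adding $u$ to every face turns it into a frame of $\G u$. If $\lambda_u\ne\lambda_v$, then $(g_k)$ itself is a frame of $\G\cup\G u\cup\G v$, because $x_u+x_v$ and $\lambda_ux_u+\lambda_vx_v$ have the same span as $x_u$ and $x_v$.

For the other two parts, consider a short exact sequence whose maps preserve types and commute with all $\theta_j$ and $\ell_j$. Take the image of a frame of the left term, and lifts, of the same types, of a frame of the right term. Together they form a frame of the middle term, since their products \eqref{basis} consist of a basis of the kernel and lifts of a basis of the quotient.

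(2) Apply this to $0\to R(\I)\to R(\F)\to R(\F\setminus\I)\to0$, with $\lambda$ generic.

(3) Take $\lambda_v=\lambda_u$, with $\lambda$ otherwise generic, and consider
$$0\longrightarrow R\big(\HH\cup(A\cup B)u\big)\overset{\varphi}{\longrightarrow}R(\F)
\overset{\psi}{\longrightarrow}R\big((A\cap B)u\big)\longrightarrow0.$$
Here $\varphi(x_H)=x_H$ and $\psi(x_H)=0$ for $H\in\HH$, while
\begin{gather*}
\varphi(x_{F\cup\{u\}})=x_{F\cup\{u\}}+x_{F\cup\{v\}},\\
\psi(x_{F\cup\{u\}})=x_{F\cup\{u\}},\qquad \psi(x_{F\cup\{v\}})=-x_{F\cup\{u\}}.
\end{gather*}
The sequence is exact: the part indexed by $F\in A\cup B$ is $\RR\to\RR^2\to\RR$ if $F\in A\cap B$, and $\RR\to\RR\to0$ otherwise. Both maps commute with $x_u+x_v$ and with $x_w$ for $w\ne u,v$. As $\lambda_u=\lambda_v$, they commute with all $\theta_j$ and $\ell_j$. The outer families are $m$-free, by assumption and by (1). They do not involve $v$, so they have frames for our $\lambda$.
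\end{proof}

\begin{proposition}\label{prop:main}
Let $P$ be an S*-shellable sphere of dimension $n-1$, and let $m=\lfloor\frac n2\rfloor$. Then $\OO(P)$ is $m$-free. If $\sigma_1$ is the first facet of an S*-shelling, then $\OO(P)\setminus\OO(\bar\sigma_1)$ is also $m$-free.
\end{proposition}

\begin{proof}
We use induction on $n$. For $n=0$ we have $\OO(P)=\{\emptyset\}$, with frame $x_\emptyset$. Let $n\ge1$, and let $\tau_i$ be the new facet of $\Omega_i'$. To treat both assertions at once, let $N$ be either the empty family or $\OO(\bar\sigma_1)$. We show by induction on $i$ that
$$\F_i=\OO(\Omega_i')\setminus N$$
is $m$-free; the case $i=r-1$ is the proposition. If $n$ is odd, the facets do not occur in these chains and $\lfloor\frac{n-1}2\rfloor=m$. If $n$ is even, they have color $m$ and $\lfloor\frac{n-1}2\rfloor=m-1$.

The complex $L=\OO(\partial\bar\sigma_1)$ is $\lfloor\frac{n-1}2\rfloor$-free by induction on $n$. For odd $n$, the family $\F_1$ is $L$ or empty. For even $n$, it is $L\cup L\sigma_1\cup L\tau_1$ or $L\tau_1$, and Lemma \ref{operations}(1) applies.

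Now let $1<i<r$. By Lemma \ref{step}(3), the cells of $\Omega_i'$ outside $\Omega_{i-1}$ are $\sigma_i$, $\tau_i$ and the interior cells of $\Gamma_i$. Let $\I\subset\F_i$ consist of the chains that contain an interior cell of $\Gamma_i$. By Lemma \ref{operations}(2), it suffices to prove that $\I$ and $\F_i\setminus\I$ are $m$-free.

\emph{The family $\I$.} The second assertion for the sphere $\Gamma_i'$ says that $\G=\OO(\Gamma_i)\setminus\OO(\partial\Gamma_i)$ is $\lfloor\frac{n-1}2\rfloor$-free. For odd $n$ we have $\I=\G$. For even $n$ we have $\I=\G\cup\G\sigma_i\cup\G\tau_i$, since every cell of $\Gamma_i$ lies in both $\sigma_i$ and $\tau_i$ by Lemma \ref{step}(2). So Lemma \ref{operations}(1) applies.

\emph{The family $\F_i\setminus\I$.} For odd $n$ this is $\F_{i-1}$. For even $n$ it is $\HH\cup A\sigma_i\cup B\tau_i$, where
$$\HH=\OO(\Omega_{i-1})\setminus N,\quad
A=\OO(\partial\bar\sigma_i\cap\Omega_{i-1}),\quad
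B=\OO(\partial\Omega_i\cap\Omega_{i-1}).$$
Lemma \ref{step} gives $A\cup B=\OO(\partial\Omega_{i-1})$ and $A\cap B=\OO(\partial\Gamma_i)$. Thus $\HH\cup(A\cup B)\sigma_i$ is $\F_{i-1}$ with $\tau_{i-1}$ renamed $\sigma_i$. Also $A\cap B$ is $(m-1)$-free, because $\partial\Gamma_i$ is an S*-shellable sphere of dimension $n-3$. Lemma \ref{operations}(3) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{prop:main}, $\OO(P)$ has a frame $g_1,\dots,g_s$ for some $\lambda$. Let $a_i$ be the number of $k$ with $|S_k|=i$. Counting the basis \eqref{basis} by degree gives
$$\sum_{F\in\OO(P)}t^{|F|}=\sum_{i=0}^ma_i\,t^i(1+2t)^{m-i}.$$
The polynomials $t^i(1+2t)^{m-i}$ are linearly independent, so $a_i=\delta_i$ by Lemma \ref{count}.

The module $R(\OO(P))$ is a ring, namely $\RR[x_v:v\in V]$ modulo all monomials other than the products $\prod_{v\in F}x_v$ with $F\in\OO(P)$. Let $Q$ be its quotient by the ideal $(\theta_1,\ell_1,\dots,\theta_m,\ell_m)$. Multiplying an element of \eqref{basis} by $\theta_j$ or $\ell_j$ gives zero if $j$ belongs to its type, and another element of \eqref{basis} otherwise. Hence the ideal is spanned by the elements of \eqref{basis} other than $g_1,\dots,g_s$. So the degree $i$ part of $Q$ has dimension $\delta_i$.

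Order the monomials in the $x_v$ degree-lexicographically, and discard each one that is, in $Q$, a linear combination of smaller ones. Those that remain form a basis of $Q$. They are closed under taking divisors, since a multiple of a discarded monomial is discarded. Being nonzero in $Q$, each is $\prod_{v\in F}x_v$ for some $F\in\OO(P)$. These faces $F$ form a subcomplex $\Delta$ of the $m$-colored complex $\OO(P)$, and $f_{i-1}(\Delta)=\delta_i$.
\end{proof}

\section{$\gamma$-vectors and a refinement by colors}\label{sec:4}

Throughout this section $P$ is S*-shellable, and $\Delta$ is the complex just constructed.

\subsection*{$\gamma$-vectors}
The barycentric subdivision $\sd(P)$ has $h$-polynomial $\sum_Th_Tx^{|T|}$. Its $\gamma$-vector is defined by writing this polynomial as $\sum_i\gamma_ix^i(1+x)^{n-2i}$. We recall the following deduction from \cite{MN}.

\begin{corollary}[Murai--Nevo]
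The $\gamma$-vector of $\sd(P)$ is the $f$-vector of an $m$-colored simplicial complex.
\end{corollary}

\begin{proof}
Setting $\aaa=1$ and $\bb=x$ in \eqref{cd} gives $\gamma_i=2^i\delta_i$. Replace each vertex of $\Delta$ by two copies of the same color, and each face with $i$ vertices by its $2^i$ lifts.
\end{proof}

\subsection*{Faces with a given color set}
Murai and Nevo \cite[Conjecture 4.3]{MN} conjecture that the whole \cd-index counts the faces of an $(n-1)$-colored complex by color set, where a $\dd$ in positions $k,k+1$ stands for the color $k$. We do not prove this conjecture. Our argument does give, for S*-shellable spheres, what it predicts when the colors $2j-1$ and $2j$ are merged for every $j$.

\begin{proposition}
For $S\subset[m]$, let $\delta_S$ be the sum of the coefficients in $\Phi_P$ of the monomials in which the even positions occupied by letters $\dd$ are exactly the $2j$ with $j\in S$. Then $\Delta$ has $\delta_S$ faces with color set $S$.
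\end{proposition}

\begin{proof}
Keep $t_2,t_4,\dots,t_{2m}$ as independent variables in the proof of Lemma \ref{count}. The generating function of the faces of $\OO(P)$ by color set becomes
$$\sum_{S\subset[m]}\delta_S\prod_{j\in S}t_{2j}\prod_{j\in[m]\setminus S}(1+2t_{2j}).$$
These $2^m$ products are linearly independent, so counting \eqref{basis} by type shows that exactly $\delta_S$ of the $g_k$ have type $S$. Their images form a basis of the type $S$ part of $Q$, and so do the monomials of the faces of $\Delta$ with color set $S$.
\end{proof}

\end{document}
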